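# Spirals of triangles and the accessible boundary of a simply connected domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koskela, Nandi and Nicolau proved that every point of a bounded simply connected plane domain is the center of a John subdomain that meets the boundary in a set of large $\alpha$-dimensional Hausdorff content, for any given $\alpha<1$. We give a short, self-contained proof by plane geometry. It also reaches the endpoint $\alpha=1$, with absolute constants.

## 1. Introduction

A domain $G\subset\mathbb C$ is *$C$-John with center $z$* if every $w\in G$ can be joined to $z$ by a rectifiable curve in $G$ along which the length travelled from $w$ never exceeds $C$ times the current distance to $\partial G$. The Hausdorff content of a set $E$ is
$$\mathcal H^\alpha_\infty(E)=\inf\Big\{\sum_j(\operatorname{diam}E_j)^\alpha:\ E\subset\bigcup_j E_j\Big\}.$$
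Throughout, $\Omega\subset\mathbb C$ is a bounded simply connected domain and $d(w)=\operatorname{dist}(w,\partial\Omega)$.

**Theorem.** *For every $z\in\Omega$ there is a $64$-John domain $\Omega_z\subset\Omega$ with center $z$ such that*
$$\mathcal H^\alpha_\infty(\partial\Omega_z\cap\partial\Omega)\ \ge\ \big(d(z)/4\big)^\alpha\qquad\text{for all }0<\alpha\le 1 .$$

### Previous results

Koskela, Nandi and Nicolau [1, Theorem 1.1] proved this for $0<\alpha<1$, with the subdomain and both constants depending on $\alpha$. They take a Riemann map $f$ and, following Makarov, run a stopping-time argument for the Bloch function $\log f'$. This produces a Cantor-type set carrying a Frostman measure, and the resulting content bound is transferred back through $f$.

Azzam [2] extended the result to domains in $\mathbb R^n$ whose complement is lower $s$-content regular, for $\alpha<s\le n-1$, and obtained chord-arc subdomains. He uses a quantitative projection theorem to build a branching tree of balls, and then a limit measure. Gibara and Korte [3] treated Ahlfors regular metric spaces with a Poincaré inequality. They also build a tree and a limit measure, with a capacity estimate of Heinonen and Koskela in place of projections. Eriksson-Bique, Gibara, Korte and Shanmugalingam [4] obtained $\alpha=s$ when $s<n-1$.

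In the plane, all of these results concern exponents below $1$. For general domains with lower $1$-content regular complement, the endpoint $\alpha=1$ is false [2, §1].

### What is new

The main contribution is the proof. It uses no conformal mapping, potential theory or projection theorem, and it constructs no Cantor set or measure.

The statement is also stronger than that of [1]: one subdomain works for all $\alpha$, the constants are absolute, and $\alpha=1$ is included. This endpoint is described in the introduction of [1] as the best one can hope for. To my knowledge it has not been proved before.

Here is the idea. Tie a string of length $t$ to a boundary point and swing it counterclockwise, keeping it taut, until its free end reaches the boundary. If length is measured in the taxicab metric, the string sweeps out a spiral of right isosceles triangles. The triangles cannot overlap, so they shrink geometrically, which gives the John condition. The free end moves along the level set $\{\rho=t\}$ of a single distance function $\rho$, which gives the content bound.

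Three standard devices appear, each with its proof: separation by a crosscut, counting level sets as in the coarea inequality, and thickening John curves to a John domain.

## 2. Proof

A *chord* is a component of the intersection of $\Omega$ with a line. Simple connectivity is used only through the following classical fact.

**Lemma.** *If $H$ is a chord, then $\Omega\setminus H$ is the union of two disjoint open sets, called its halves, which lie on opposite sides of $H$ near each point of $H$. The union of $H$ with either half is connected.*

*Proof.* Let $p,p'\in\partial\Omega$ be the endpoints of $H$. The quotient $(w-p)/(w-p')$ has a continuous argument $\theta$ on $\Omega$. The quotient is a negative real number exactly on $H$, and its imaginary part changes sign across $H$. Normalize $\theta=\pi$ on $H$, and take $\{\theta<\pi\}$ and $\{\theta>\pi\}$ as the halves. A path in $\Omega$ from a point of one half to $H$ stays in that half until it meets $H$, which gives the last assertion. ∎

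After a similarity we may assume that $z=(1-i)/2$ and that $0$ is a nearest boundary point to $z$. Then $d(z)=1/\sqrt2$, and $\Omega$ contains the square $Q=(0,1)\times(-1,0)$ and its top side $I=(0,1)$.

### Step 1. The spiral

Fix $t\in I$ and put $q_0=t$. Given $q_k\in\Omega$, introduce the Cartesian coordinates
$$\langle a,b\rangle_k=q_k+i^k(-a+ib),$$
and let $u_k>0$ be the largest number for which the triangle
$$T_k=\{\langle a,b\rangle_k:\ 0\le b\le a<u_k\}$$
lies in $\Omega$. This triangle contains its *leg* $\{b=0,\ 0\le a<u_k\}$ and its *hypotenuse* $\{0\le b=a<u_k\}$, but not its *base* $\{a=u_k,\ 0\le b\le u_k\}$. By maximality, **the base meets $\partial\Omega$**.

Let $q_{k+1}=\langle u_k,u_k\rangle_k$ be the far end of the hypotenuse. If $q_{k+1}\in\Omega$, repeat. Otherwise $q_{k+1}\in\partial\Omega$. In that case we define no more triangles, and set $q_j=q_{k+1}$ and $u_j=0$ for $j>k$.

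```
                q1
               /|\
              / | \
             /  |  \
            /   |   \
           / T1 |    \
          /     |     \
      q2 /____x_|      \
         \ T2|  |  T0   \
          \  x  |        \
           \ |  x         \
            \|  |          \
             q3 |           \
    x           |____________\
    0                         q0 = t
```

*The first three triangles, schematically. Crosses mark points of $\partial\Omega$.*

Consecutive coordinates are related by
$$\langle a,b\rangle_{k+1}=\langle u_k+b,\ u_k-a\rangle_k. \tag{1}$$
Thus the leg of $T_{k+1}$ runs from $q_{k+1}$ along the base of $T_k$. Since that base meets $\partial\Omega$, and since $0\in\partial\Omega$,
$$t\ge u_0\ge u_1\ge u_2\ge\cdots. \tag{2}$$

### Step 2. The triangles do not overlap

Let $H_k$ be the chord containing the leg of $T_k$, and let $V_k$ be the half of $\Omega\setminus H_k$ containing the connected set $T_k\setminus H_k$. We claim that, whenever $T_{k+1}$ is defined,
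$$H_{k+1}\cup V_{k+1}\subset V_k\setminus T_k. \tag{3}$$

In the $k$-th coordinates, $H_{k+1}$ is an interval on the line $a=u_k$. It contains the point with $b=u_k$ and omits some point with $0\le b\le u_k$. Hence $b>0$ on $H_{k+1}$, and $H_{k+1}$ misses both $H_k$ and $T_k$. It contains $q_{k+1}\in\overline{V_k}$, so it lies in $V_k$.

The set $(\Omega\setminus V_k)\cup T_k$ therefore misses $H_{k+1}$. By the Lemma this set is connected, so it lies in one half of $\Omega\setminus H_{k+1}$. That half is not $V_{k+1}$, because by (1) the triangles $T_k$ and $T_{k+1}$ approach $q_{k+1}$ from opposite sides of $H_{k+1}$. This proves (3).

Since $T_k\subset H_k\cup V_k$ and $I\subset H_0$, it follows from (3) that
$$\text{the }T_k\text{ are pairwise disjoint, and }I\text{ misses every }V_k. \tag{4}$$

### Step 3. A full turn halves the size

We show that $u_{k+4}\le u_k/2$. Put $\lambda=u_k-u_{k+2}$, $\mu=u_{k+1}-u_{k+3}$ and $m=\max(\lambda,\mu)$. Applying (1) four times gives
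$$\langle a,b\rangle_{k+4}=\langle a+\lambda+\mu,\ b+\lambda-\mu\rangle_k .$$
If $u_{k+4}>u_k/2$, then (2) gives $0\le\lambda,\mu\le m<u_k/2<u_{k+4}$. The point
$$\langle m-\lambda,\ m-\lambda\rangle_{k+4}=\langle m+\mu,\ m-\mu\rangle_k$$
then lies in both $T_{k+4}$ and $T_k$, contradicting (4). So $u_{k+4}\le u_k/2$, and with (2) we get
$$\sum_{j\ge k}u_j\le 8u_k. \tag{5}$$

Since $|q_{k+1}-q_k|=\sqrt2\,u_k$ and $d(q_{k+1})\le u_k$, the points $q_k$ converge to a point $\xi_t\in\partial\Omega$. The hypotenuses form a path $\sigma_t$ in $\Omega$ that starts at $t$ and tends to $\xi_t$. Put
$$E=\{\xi_t:\ t\in I\}.$$

### Step 4. The set $E$ has large content

For $w\in\Omega$, let
$$\rho(w)=\inf\big(x+\operatorname{length}\gamma\big),$$
the infimum being over all $x\in I$ and all polygonal paths $\gamma$ in $\Omega$ from $x$ to $w$ with horizontal and vertical edges. This function does not depend on $t$. It is $1$-Lipschitz on every horizontal or vertical chord, hence continuous, and $\rho(x)=x$ on $I$. We claim that
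$$\rho(\langle a,b\rangle_k)=t-a+b\quad\text{on }T_k. \tag{6}$$

Suppose (6) holds on the leg of $T_k$, as it does for $k=0$. Let $w=\langle a,b\rangle_k\in T_k$ with $b>0$, and let $h=\langle a,0\rangle_k$. The segment $[h,w]$ lies in $T_k$, so $\rho(w)\le\rho(h)+b$. Conversely, $w\in V_k$, so by (4) every admissible path from a point $x\in I$ to $w$ meets $H_k$, say at $h'$. Therefore
$$x+\operatorname{length}\gamma\ \ge\ \rho(h')+|h'-h|+b\ \ge\ \rho(h)+b .$$
This proves (6) on $T_k$. By (1) and continuity, (6) then holds on the leg of $T_{k+1}$, which completes the induction.

In particular, **$\rho=t$ on $\sigma_t$**.

Now let $S$ be an open axis-parallel square of side $s$, and suppose $\xi_t\in S$. The path $\sigma_t$ either starts in $S$ or meets $\partial S$, so
$$t\in (S\cap\mathbb R)\ \cup\ \rho(\partial S\cap\Omega).$$
Each side of $S$ meets $\Omega$ in countably many disjoint intervals, on each of which $\rho$ is $1$-Lipschitz. So the set on the right has Lebesgue measure at most $s+4s=5s$.

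Consequently, if such squares with sides $s_j$ cover $E$, then $1=|I|\le5\sum_j s_j$. Every bounded set lies in such a square with side arbitrarily close to its diameter. Hence every cover $\{E_j\}$ of $E$ satisfies $\sum_j\operatorname{diam}E_j\ge 1/5>d(z)/4$. Since $\sum_j x_j^\alpha\ge(\sum_j x_j)^\alpha$ for $x_j\ge0$ and $0<\alpha\le1$, we obtain
$$\mathcal H^\alpha_\infty(E)\ge\big(d(z)/4\big)^\alpha\qquad(0<\alpha\le1). \tag{7}$$

### Step 5. The John domain

Fix $t$ again. Reflect $T_k$ in its leg, and consider the open triangles
$$T_k^*=\{\langle a,-b\rangle_k:\ 0<b<a<u_k\},\qquad W_k=\{\langle a,b\rangle_k:\ |b|<a<u_k\}.$$
Put $W_{-1}=Q$. By (1) and (2), $T_k^*$ lies in the interior of $T_{k-1}$ for $k\ge1$, and $T_0^*\subset Q$. Hence, for $k\ge0$,
$$W_k\subset T_k\cup T_k^*\subset\Omega,\qquad T_k^*\subset W_{k-1}\cap W_k .$$
The triangle $T_k^*$ contains the open disc $B(z_k,r_k)$, where
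$$z_k=\langle 3u_k/4,\,-u_k/4\rangle_k,\qquad r_k=u_k/4 .$$
Put also $z_{-1}=z$ and $r_{-1}=1/2$, so that $B(z_{-1},r_{-1})\subset W_{-1}$.

Let $\gamma_t$ be the polygonal path through $z_{-1},z_0,z_1,\dots$, which ends at $\xi_t$. (If $T_k$ is the last triangle, the path ends at the vertex $z_{k+1}=\xi_t$ of $W_k$, and $r_{k+1}=0$.) The edge $[z_k,z_{k+1}]$ lies in $\overline{W_k}$, which has diameter $2u_k$ for $k\ge0$. By (5), the length remaining after $z_k$ is at most $16u_k=64r_k$ for $k\ge0$. For $k=-1$ it is at most $1+16u_0\le 64r_{-1}$.

Along the edge $[z_k,z_{k+1}]$, the remaining length is an affine function. The distance to $\partial W_k$ is concave there, since $W_k$ is convex, and it is at least $r_k$ and $r_{k+1}$ at the two ends. So along the whole edge the remaining length is at most $64\operatorname{dist}(\cdot,\partial W_k)\le 64\,d$. Parametrizing $\gamma_t$ by arc length $s\in[0,L_t]$, measured from $\xi_t$, we have shown that
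$$d(\gamma_t(s))\ge s/64 .$$

It follows that
$$\Omega_z=\bigcup_{t\in I}\ \bigcup_{0<s\le L_t}B\big(\gamma_t(s),\,s/64\big)$$
is an open subset of $\Omega$ containing $z$.

Given $w\in B(\gamma_t(s),s/64)$, go straight to the center of this disc and then follow $\gamma_t$ to $z$. On the first segment, the length travelled is at most the distance to the boundary of the disc. At a later point $\gamma_t(s')$, with $s'\ge s$, the length travelled is at most
$$s/64+(s'-s)\ \le\ s'\ \le\ 64\operatorname{dist}(\gamma_t(s'),\partial\Omega_z).$$
Thus $\Omega_z$ is connected and $64$-John with center $z$.

Finally, each $\xi_t$ lies in $\overline{\Omega_z}\cap\partial\Omega$, so $E\subset\partial\Omega_z\cap\partial\Omega$. The Theorem follows from (7). ∎

Taking $0<\alpha<1$ gives [1, Theorem 1.1] with John constant $64$ and $c(\alpha)=1/4$. The range $\alpha\le1$ is optimal, as the disc shows.
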